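\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Rep{\operatorname{Rep}}
\def\Mod{\operatorname{Mod}}
\def\last{\operatorname{end}}
\def\CP{\mathcal{P}}
\def\ZZ{\mathfrak{Z}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\pp{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On degenerate representations of $\GL_n(F)$ and their Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degenerate Whittaker models stratify the category of smooth representations of $p$-adic $\GL_n$. Girsch and Helm proved that in characteristic zero each stratum is a module category over an explicit product of smooth commutative algebras. We give a short proof of their theorem. The endomorphism ring that governs a stratum maps to this product. Power sums show that the map is surjective, and Frobenius reciprocity, with a counting argument for Jacquet modules, shows that it is injective.
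\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and put $G_n=\GL_n(F)$. An irreducible smooth representation of $G_n$ determines a partition of $n$, which lists the orders of its successive highest derivatives. We call this partition its \emph{type}. By work of Zelevinsky~\cite{Ze} and Moeglin--Waldspurger~\cite{MW}, it is also the largest partition for which the representation has a degenerate Whittaker model.

Bounding the type in the dominance order filters the category of smooth representations by Serre subcategories, and Girsch and Helm~\cite{GH} determined the successive quotients. The quotient indexed by $\lambda$ is governed by the endomorphism ring $E_\lambda$ of a projective object $\CP_\lambda$. Their main theorem, recalled as Theorem~\ref{thm:main} below, identifies $E_\lambda$ in characteristic zero with the ring $S_\lambda$ of regular functions on the variety of multisegments of type $\lambda$.

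Their proof, the only one we know of, has two stages. They first show that the completions of $E_\lambda$ are commutative. This rests on the computation of a truncated parabolic induction (\cite{GH}, Theorem 6.3), which takes a long appendix on restrictions to the mirabolic subgroup. They then show that $E_\lambda$ is smooth, by developing a theory of families and computing self-Ext algebras (\cite{GH}, sections 7--10).

The purpose of this paper is to give a proof that needs neither stage. The action of $E_\lambda$ on irreducible representations defines a homomorphism $E_\lambda\to S_\lambda$, and we check directly that it is bijective. It is surjective because the Bernstein center of a Levi subgroup supplies all the power sums. It is injective because, modulo smaller types, every finite length object of the stratum is a subquotient of a sum of universal unramified twists of standard modules. The map that shows this comes from Frobenius reciprocity. The key point is Lemma~\ref{lemma:depth}, which says that a certain summand of the Jacquet module has only one kind of constituent. Its proof compares the distances from the entries of a segment to its end.

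The definitions, the map $E_\lambda\to S_\lambda$, and the formal passage between rings and categories follow~\cite{GH}; we reprove what we need and use no result of that paper. Our use of Jacquet modules is modelled on the theory of Khovanov--Lauda--Rouquier algebras. There Kleshchev--Loubert--Miemietz~\cite{KLM} obtain rings of symmetric polynomials from a stratification indexed by multisegments, and Brundan--Kleshchev--McNamara~\cite{BKM} analyse standard modules through self-extensions of root modules, Frobenius reciprocity and the Mackey formula. Those strata are defined by lexicographic orders. What Lemma~\ref{lemma:depth} adds is that a bound on the type already gives the required control of Jacquet modules.

Section~\ref{sec:zel} collects the classical results we use, and section~\ref{sec:category} states the theorem. Surjectivity is proved in section~\ref{sec:ends}. Sections~\ref{sec:segment} and~\ref{sec:jacquet} contain the two ingredients for injectivity, and section~\ref{sec:proof} concludes.

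\section{The Zelevinsky classification} \label{sec:zel}

Representations are smooth, with coefficients in an algebraically closed field $C$ of characteristic zero, such as the field $\overline{\mathcal K}$ of~\cite{GH}. The results quoted in this section are usually stated over $\mathbb C$; they are algebraic, and as in~\cite{GH} we use them over $C$. We write $i_P$ and $r_P$ for normalized parabolic induction and restriction, and $\times$ for induction from a standard Levi subgroup. Let $v$ be the valuation of $F$, let $\varpi$ be a uniformizer, and let $\nu=|\det|$. For $x\in C^\times$ put $\chi_x=x^{v\circ\det}$.

Let $M$ be a product of general linear groups. We use the following facts from Bernstein's theory~\cite{BD,Re}. The center $\ZZ_M$ of $\Rep(M)$ is the ring of regular functions on the variety of cuspidal supports, and it acts on an irreducible representation by evaluation at its support. In particular a representation of finite length is a direct sum of pieces with distinct cuspidal supports. The primitive idempotents $e$ of $\ZZ_M$ split $\Rep(M)$ into blocks, and each $e\ZZ_M$ is a finitely generated $C$-algebra. If $V$ is finitely generated and lies in the block $e$, then $V^K$ is a finite $e\ZZ_M$-module for every compact open subgroup $K$. The functors $i_P$ and $r_P$ are exact and preserve finite length and finite generation. Finally $i_{\bar P}$ is left adjoint to $r_P$, where $\bar P$ is opposite to $P$.

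Let $W_M$ be the Gelfand--Graev representation of $M$, compactly induced from a generic character of a maximal unipotent subgroup. It is projective (\cite{CS}, appendix), and its component in each block is finitely generated (\cite{BH}, Theorem 4.2). For irreducible $\tau$, the space $\Hom_M(W_M,\tau)$ is a line if $\tau$ is generic and is zero otherwise.

A \emph{segment} is a sequence $\Delta=(\rho,\nu\rho,\dots,\nu^{\ell-1}\rho)$, with $\rho$ an irreducible cuspidal representation of some $G_k$. Its \emph{entries} have \emph{degree} $k(\Delta)=k$. Put $\ell(\Delta)=\ell$, $d(\Delta)=k\ell$ and $\last(\Delta)=\nu^{\ell-1}\rho$. We write $\rho\le\rho'$ if $\rho'\cong\nu^h\rho$ for an integer $h\geq0$. The product $\rho\times\dots\times\nu^{\ell-1}\rho$ has a unique irreducible subrepresentation $Z(\Delta)$, which occurs in it once. The contragredient of $Z(\Delta)$ is again attached to a segment. The only nonzero derivative of $Z(\Delta)$ of positive order is $Z(\Delta)^{(k)}=Z(\Delta^-)$, where $\Delta^-$ is $\Delta$ without its end (\cite{Ze}, sections 2 and 3).

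A \emph{multisegment} $\mm=\{\Delta_1,\dots,\Delta_r\}$ is a multiset of segments; we always take $\sum d(\Delta_i)=n$. Its \emph{type} is the partition of $n$ given by
$$\lambda(\mm)_j=\sum_{\ell(\Delta_i)\ge j}k(\Delta_i).$$
Given an ordering of the segments, let $Q$ be the standard parabolic subgroup with Levi subgroup $L=\prod G_{d(\Delta_i)}$, and put
$$\sigma_\mm=Z(\Delta_1)\otimes\dots\otimes Z(\Delta_r),\qquad I(\mm)=i_Q\sigma_\mm.$$
The dominance order is written $\preceq$, so $\mu\preceq\lambda$ means that $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. We need four classical results.

\begin{enumerate}
\item[(Z1)] (\cite{Ze}, Theorems 6.1 and 8.1.) There is a bijection $\mm\mapsto Z(\mm)$ from multisegments to irreducible representations of $G_n$, and $Z(\mm)$ has type $\lambda(\mm)$. If there are no $i<j$ with $\last(\Delta_i)<\last(\Delta_j)$, then $Z(\mm)$ embeds in $I(\mm)$.

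\item[(Z2)] (\cite{Ze}, Theorem 7.1.) For any ordering, $Z(\mm)$ occurs once in $I(\mm)$. The other constituents arise by repeatedly replacing two linked segments by their union and intersection, and so have strictly smaller type.

\item[(Z3)] (The geometric lemma, \cite{BZ}, 2.12, with \cite{Ze}, Proposition 3.4.) Let $P$ be the standard parabolic subgroup with block sizes $d_1,\dots,d_s$. A \emph{cutting} of $\mm$ writes each segment $\Delta$ of $\mm$ as a concatenation of possibly empty segments $\Delta^1,\dots,\Delta^s$, in this order, with $\sum_\Delta d(\Delta^j)=d_j$ for all $j$. Then $r_PI(\mm)$ has a filtration with one graded piece
$$\Big(\prod_\Delta Z(\Delta^1)\Big)\otimes\dots\otimes\Big(\prod_\Delta Z(\Delta^s)\Big)$$
for each cutting.

\item[(Z4)] (The Leibniz rule for derivatives, \cite{BZ}, section 4.) Counted with multiplicity, $I(\mm)$ has one generic constituent if all its segments have length one, and none otherwise.
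\end{enumerate}

For a partition $\mu$ of $n$, let $P_\mu$ be the standard parabolic subgroup with block sizes $\mu_1,\mu_2,\dots$, and let $M_\mu$ be its Levi subgroup. Set $W'_\mu=i_{\bar P_\mu}W_{M_\mu}$ and
$$D_\mu(V)=\Hom_{G_n}(W'_\mu,V)=\Hom_{M_\mu}(W_{M_\mu},r_{P_\mu}V).$$
The second expression shows that $D_\mu$ is exact. Only finitely many blocks of $M_\mu$ induce to a given block of $G_n$, so each block component of $W'_\mu$ is finitely generated. The next lemma is essentially contained in \cite{Ze}, section 8.

\begin{lemma} \label{lemma:mult}
Let $\mm$ have type $\lambda$.
\begin{enumerate}
\item $D_\mu$ kills $I(\mm)$ and $Z(\mm)$ unless $\mu\preceq\lambda$.
\item $D_\lambda(I(\mm))$ and $D_\lambda(Z(\mm))$ are lines.
\item The unique generic constituent of $r_{P_\lambda}I(\mm)$ has cuspidal support $(c_1,c_2,\dots)$, where $c_j$ is the multiset of $j$th entries of the segments of $\mm$.
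\end{enumerate}
\end{lemma}
\begin{proof}
By (Z3) and (Z4), $\dim D_\mu(I(\mm))$ counts the cuttings with block sizes $\mu$ whose pieces all have length at most one. In such a cutting, $\Delta$ gives at most $\min(j,\ell(\Delta))$ entries to the first $j$ blocks. Hence $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$. Equality holds for all $j$ exactly when the $j$th entry of every segment goes to the $j$th block. This proves (1), (3) and the first half of (2). By (Z2) and (1), $D_\lambda$ kills the constituents of $I(\mm)$ other than $Z(\mm)$, which gives the second half.
\end{proof}

\section{The category $\Rep(G_n)^\lambda$} \label{sec:category}

Fix a partition $\lambda$ of $n$, and abbreviate $D_\lambda$ to $D$. Let $\Rep(G_n)^{\preceq\lambda}$ consist of the representations whose irreducible subquotients all have type $\preceq\lambda$. Define $\Rep(G_n)^{\prec\lambda}$ in the same way, and let $\Rep(G_n)^\lambda$ be the Serre quotient of the first category by the second.

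Since $W'_\mu$ is projective and is a direct sum of finitely generated representations, $D_\mu$ kills $V$ if and only if it kills every irreducible subquotient of $V$. By Lemma~\ref{lemma:mult}, $V$ therefore lies in $\Rep(G_n)^{\preceq\lambda}$ if and only if $D_\mu(V)=0$ for all $\mu\not\preceq\lambda$. Such a $V$ lies in $\Rep(G_n)^{\prec\lambda}$ if and only if $D(V)=0$.

Let $\CP_\lambda$ be the quotient of $W'_\lambda$ by the images of all maps $W'_\mu\to W'_\lambda$ with $\mu\not\preceq\lambda$. It lies in $\Rep(G_n)^{\preceq\lambda}$ and represents $D$ on that category. (In \cite{GH} the same construction is made over a ring of Witt vectors and scalars are then extended. The result represents the same functor, so it is the same object.) Put $E_\lambda=\End(\CP_\lambda)$. Then $D(V)$ is a right $E_\lambda$-module for $V$ in $\Rep(G_n)^{\preceq\lambda}$, and $E_\lambda=\prod_e eE_\lambda$, where $e$ runs over the blocks of $G_n$.

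\begin{lemma} \label{lemma:morita}
The functor $V\mapsto(D(eV))_e$ induces an equivalence of $\Rep(G_n)^\lambda$ with $\prod_e\Mod(eE_\lambda)$. For $V$ in the block $e$, the evaluation map $D(V)\otimes_{eE_\lambda}e\CP_\lambda\to V$ is an isomorphism in $\Rep(G_n)^\lambda$.
\end{lemma}
\begin{proof}
The functor is exact, with left adjoint $(N_e)\mapsto\bigoplus_e N_e\otimes_{eE_\lambda}e\CP_\lambda$. It commutes with direct sums because each $e\CP_\lambda$ is finitely generated. So the unit is an isomorphism for free modules, and by right exactness for all modules. It follows that $D$ kills the kernel and cokernel of the counit, which is the evaluation map.
\end{proof}

Let $\mm=\{\Delta_1,\dots,\Delta_r\}$ be an ordered multisegment, and put $R=C[X_1^{\pm1},\dots,X_r^{\pm1}]$. We let $L$ act on any $R$-module through the character $(g_i)\mapsto\prod X_i^{v(\det g_i)}$, and define
$$\tilde I(\mm)=i_Q(\sigma_\mm\otimes R).$$
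The fiber of $\tilde I(\mm)$ at $x\in(C^\times)^r$ is $I(\mm_x)$, where $\mm_x=\{\chi_{x_1}\Delta_1,\dots,\chi_{x_r}\Delta_r\}$. The multisegments $\mm_x$ form the \emph{inertial class} $[\mm]$. Let $S_{[\mm]}$ be the ring of functions $h$ on $[\mm]$ for which $x\mapsto h(\mm_x)$ is a Laurent polynomial. This ring depends only on $[\mm]$, and each ordered representative $\mm$ embeds it in $R$.

To describe $S_{[\mm]}$, choose the representative so that segments which are unramified twists of each other are equal. Let $t_i$ be the number of unramified characters that fix $\Delta_i$. Let $W_{[\mm]}$ be the group generated by the permutations of equal segments and by the multiplications of $x_i$ by $t_i$th roots of unity. Its orbits are the fibers of $x\mapsto\mm_x$, so
$$S_{[\mm]}=R^{W_{[\mm]}}.$$
This is a tensor product of rings of symmetric Laurent polynomials in the $X_i^{t_i}$. Hence it is smooth and of finite type, and $R$ is free of finite rank over it. A homomorphism $f:S_{[\mm]}\to C$ is evaluation at a unique multisegment $\mm_f\in[\mm]$.

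When $\mm$ has type $\lambda$, let $\Rep(G_n)^{[\mm]}$ be the full subcategory of objects of $\Rep(G_n)^\lambda$ whose simple subquotients all have the form $Z(\nn)$ with $\nn\in[\mm]$.

\begin{thm}[\cite{GH}, Theorem 5.4] \label{thm:main}
Let $[\mm]$ run over the inertial classes of type $\lambda$.
\begin{enumerate}
\item The category $\Rep(G_n)^\lambda$ is the product of its subcategories $\Rep(G_n)^{[\mm]}$.
\item Correspondingly $E_\lambda=\prod E_{[\mm]}$, where $E_{[\mm]}$ is the endomorphism ring of the component $\CP_{[\mm]}$ of $\CP_\lambda$ in $\Rep(G_n)^{[\mm]}$.
\item There is a unique isomorphism of $C$-algebras $E_{[\mm]}\cong R^{W_{[\mm]}}$ such that, for every homomorphism $f:R^{W_{[\mm]}}\to C$, we have
$$\CP_\lambda\otimes_{E_\lambda,f}C\cong Z(\mm_f)$$
in $\Rep(G_n)^{[\mm]}$. Thus $E_{[\mm]}$ is commutative, smooth and of finite type.
\item The $R$-module $\Hom(\CP_\lambda,\tilde I(\mm))$ is free of rank one, and a generator induces an $R$-linear isomorphism
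$$\CP_{[\mm]}\otimes_{E_{[\mm]}}R\cong\tilde I(\mm)$$
in $\Rep(G_n)^\lambda$. Thus $\tilde I(\mm)$ is a projective generator of $\Rep(G_n)^{[\mm]}$, and its isomorphism class there does not depend on the order of the segments.
\end{enumerate}
\end{thm}

\begin{rem}
We have corrected two small points in the statement. In \cite{GH} the group $W_{[\mm]}$ contains only the permutations. When some $t_i>1$, the roots of unity are needed to make $f\mapsto\mm_f$ bijective, as it is asserted to be there (compare the group $H$ in \cite{GH}, section 9). The two invariant rings are isomorphic, by $X_i\mapsto X_i^{t_i}$. Also, \cite{GH} defines $\Rep(G_n)^{[\mm]}$ by simple subobjects. We use subquotients, since a nonzero object may have no simple subobject.
\end{rem}

\section{The endomorphism ring $E_\lambda$} \label{sec:ends}

Let $\mm$ have type $\lambda$. An element $a\in E_\lambda$ acts on the line $D(Z(\mm))$ by a scalar $\hat a(\mm)$. By exactness it acts on the line $D(I(\mm))$ by the same scalar, whatever the ordering.

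\begin{lemma} \label{lemma:family}
For any ordering of $\mm$, the representation $\tilde I(\mm)$ lies in $\Rep(G_n)^{\preceq\lambda}$, and $D(\tilde I(\mm))$ is free of rank one over $R$. An element $a\in E_\lambda$ acts on it by the function $x\mapsto\hat a(\mm_x)$, which therefore lies in $R$.
\end{lemma}
\begin{proof}
The representation $\tilde I(\mm)$ lies in a single block $e$, and $\tilde I(\mm)^K$ is a finite $R$-module for every compact open $K$. Since $eW'_\mu$ is finitely generated, $D_\mu(\tilde I(\mm))$ is a finite $R$-module. By exactness its fiber at $x$ is $D_\mu(I(\mm_x))$. For $\mu\not\preceq\lambda$ all fibers vanish, so the module is zero. For $\mu=\lambda$ all fibers are lines. As $R$ is reduced, the module is then invertible, and as $R$ is factorial it is free. So $a$ acts by an element of $R$, whose value at $x$ is $\hat a(\mm_x)$.
\end{proof}

We obtain a homomorphism
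$$\phi:E_\lambda\longrightarrow S_\lambda:=\prod_{\lambda(\mm)=\lambda}S_{[\mm]},\qquad a\mapsto\hat a,$$
where the product is over inertial classes. It is the product of homomorphisms $eE_\lambda\to eS_\lambda$, where $eS_\lambda$ is the product over the finitely many classes that lie in the block $e$.

\begin{prop} \label{prop:surjective}
The map $\phi$ is surjective.
\end{prop}
\begin{proof}
Write $M=M_\lambda$. An element $z\in\ZZ_M$ acts on $W_M$, hence on $W'_\lambda$ and on $\CP_\lambda$, and so defines an element of $E_\lambda$. Its action on $D(V)=\Hom_M(W_M,r_{P_\lambda}V)$ is induced by its action on $r_{P_\lambda}V$. By Lemma~\ref{lemma:mult}(3), $\hat z(\mm)$ is the value of $z$ at $(c_1,c_2,\dots)$, where $c_j$ consists of the $j$th entries of the segments of $\mm$.

Fix a segment $\Delta$, of length $\ell$ and with first entry $\rho$. Let $t$ be the number of unramified characters that fix it, and let $b\in\mathbb Z$. Define a function $h$ on irreducible cuspidal representations by $h(\chi_x\rho)=x^{tb}$, and by zero away from the unramified twists of $\rho$. Then
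$$z_j(c_1,c_2,\dots)=\sum_{\rho'\in c_j}h(\nu^{1-j}\rho')$$
defines an element $z_j\in\ZZ_M$, which is zero if $\lambda_j=0$. The number $\hat z_j(\mm)$ is the sum of $h$ over the first entries of the segments of $\mm$ of length at least $j$. Hence the image of $\phi$ contains the function
$$p_{\Delta,b}=\hat z_\ell-\hat z_{\ell+1}:\quad \mm\longmapsto\sum x^{tb},$$
where the sum has one term for each segment of $\mm$ of the form $\chi_x\Delta$.

It remains to see that these functions generate each $eS_\lambda$. The function $p_{\Delta,0}$ counts the segments that are unramified twists of $\Delta$. Such functions are constant on inertial classes and separate them, so they generate all idempotents of $eS_\lambda$. On a single class $[\mm]$, the functions $p_{\Delta_i,b}$ are the positive and negative power sums in the variables $X_j^{t_j}$ with $\Delta_j=\Delta_i$. These generate $S_{[\mm]}$ by Newton's identities.
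\end{proof}

\section{The single-segment case} \label{sec:segment}

The following lemma is known; it is contained in Dat's computation of extensions between elliptic representations (\cite{Da}, section 2.1), and compare \cite{GH}, section 9. We give a direct proof, which adapts the pairing argument used in \cite{BZ} to detect reducibility of induced representations.

We use two standard facts. The first is Casselman's duality $r_P(Y^\vee)\cong(r_{\bar P}Y)^\vee$ for admissible $Y$ (see \cite{Re}). The second concerns representations $V,V'$ of $G_d$ whose only nonzero derivatives of positive order have order $k<d$. On the mirabolic subgroup, $V$ is naturally isomorphic to $(\Phi^+)^{k-1}\Psi^+(V^{(k)})$, and similarly for $V'$. Consequently the mirabolic-invariant pairings $V\times V'\to C$ correspond bijectively, and naturally in $V$ and $V'$, to the pairings $V^{(k)}\times V'^{(k)}\to C$ that transform under $G_{d-k}$ by a certain fixed power of $\nu$ (\cite{BZ}, 3.5--3.7).

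\begin{lemma} \label{lemma:rigid}
An extension $0\to Z(\Delta)\to Y\to Z(\Delta)\to0$ splits if the central element $\varpi$ acts on $Y$ by a scalar.
\end{lemma}
\begin{proof}
Write $\Delta=(\rho,\dots,\nu^{\ell-1}\rho)$, with $\rho$ of degree $k$. Let $P$ be the standard parabolic subgroup with Levi subgroup $G_k^\ell$, so that $r_PZ(\Delta)$ is $\tau=\rho\otimes\dots\otimes\nu^{\ell-1}\rho$. At first let $Y$ be any self-extension of $Z(\Delta)$. Let $\epsilon$ be the composite $Y\to Z(\Delta)\to Y$; it satisfies $\epsilon^2=0$, and we use the same letter for the maps it induces. By Schur's lemma, the element $\varpi$ of the $j$th factor $G_k$ acts on $r_PY$ by a nonzero multiple of $1+s_j\epsilon$, for a unique $s_j\in C$. Call $(s_1,\dots,s_\ell)$ the \emph{parameters} of $Y$.

We claim that $s_1=\dots=s_\ell$, and argue by induction on $\ell$. Let $\ell\ge2$. The derivative $Y^{(k)}$ is a self-extension of $Z(\Delta^-)$. Its cuspidal Jacquet module is obtained from $r_PY$ by taking Whittaker coinvariants in the last factor, so its parameters are $(s_1,\dots,s_{\ell-1})$. These are equal by induction, and it remains to show that $s_1=s_\ell$.

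By Casselman's duality, $Y^\vee$ has parameters $(-s_\ell,\dots,-s_1)$ with respect to the transpose $\epsilon^\vee$. So the central element $\varpi$ of $G_{k(\ell-1)}$ acts on $Y^{(k)}$ and on $(Y^\vee)^{(k)}$ by nonzero multiples of
$$1+(s_1+\dots+s_{\ell-1})\epsilon\qquad\text{and}\qquad1-(s_2+\dots+s_\ell)\epsilon^\vee$$
respectively. The canonical pairing of $Y$ with $Y^\vee$ corresponds to a pairing $B$ of these two derivatives. By naturality,
$$B_\epsilon:=B(\epsilon\,\cdot,\cdot)=B(\cdot,\epsilon^\vee\cdot)\ne0.$$
As $\epsilon^2=0$, the forms $B$ and $B_\epsilon$ are linearly independent. Now $B(\varpi\,\cdot,\varpi\,\cdot)$ is a multiple of $B$, and it is also a nonzero multiple of $B+(s_1-s_\ell)B_\epsilon$. This proves the claim.

Suppose now that $\varpi$ acts on $Y$ by a scalar. Then $\sum s_j=0$, so every $s_j$ vanishes. Compact subgroups act semisimply, so the whole center of $G_k^\ell$ acts on $r_PY$ by a character. A cuspidal representation is projective among representations with its central character. Hence $r_PY\cong\tau\oplus\tau$, and $\Hom(Y,i_P\tau)$ has dimension two. Since $Z(\Delta)$ occurs just once in $i_P\tau$, every map $Y\to i_P\tau$ lands in the subrepresentation $Z(\Delta)$. So $\Hom(Y,Z(\Delta))$ has dimension two, and $Y$ splits.
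\end{proof}

\begin{prop} \label{prop:twist}
Let $\mm$ be an ordered multisegment, and let $Y$ be a finite length representation of $L$ whose constituents are all isomorphic to $\sigma_\mm$. Then $Y\cong\sigma_\mm\otimes N$ for a finite-dimensional $R$-module $N$.
\end{prop}
\begin{proof}
Put $d_i=d(\Delta_i)$. The element $\varpi$ of the $i$th factor $G_{d_i}$ acts on $Y$ as a scalar times a unipotent operator $u_i$. Let $X_i$ be the unipotent $d_i$th root of $u_i$ given by the binomial series. It is a polynomial in $u_i$, so it commutes with $L$, preserves every subrepresentation, and is the identity on each constituent. Let $Y'$ be the space $Y$ with the action
$$g*y=\prod_iX_i^{-v(\det g_i)}\,gy.$$
The constituents of $Y'$ are still $\sigma_\mm$, and the $\varpi$ of each factor now acts by a scalar.

Fix $i$. The vectors of $Y'$ fixed by a compact open subgroup of the other factors form a finite length representation of $G_{d_i}$, with all constituents $Z(\Delta_i)$. It is semisimple by Lemma~\ref{lemma:rigid}. So $Y'$ is a direct sum of copies of $Z(\Delta_i)$ as a representation of $G_{d_i}$. Taking multiplicity spaces one factor at a time gives $Y'=\sigma_\mm\otimes N$, with $N=\Hom_L(\sigma_\mm,Y')$. The $X_i$ make $N$ an $R$-module, and undoing the twist gives the result.
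\end{proof}

\section{Jacquet modules} \label{sec:jacquet}

Call an ordering $\Delta_1,\dots,\Delta_r$ of $\mm$ \emph{good} if, whenever $i<j$ and $\last(\Delta_i)\le\last(\Delta_j)$, the two ends are equal and $\ell(\Delta_i)\le\ell(\Delta_j)$. In other words, comparable ends come in decreasing order, and among segments with the same end the shorter come first. Every multisegment has a good ordering. For such an ordering, (Z1) and Frobenius reciprocity show that $\sigma_\mm$ is a quotient of $r_QZ(\mm)$.

\begin{lemma} \label{lemma:depth}
Give $\mm$ a good ordering, and let $\nn$ be a multisegment with $\lambda(\nn)\preceq\lambda(\mm)$. Then any constituent of $r_QI(\nn)$ with the same cuspidal support as $\sigma_\mm$ is isomorphic to $\sigma_\mm$.
\end{lemma}
\begin{proof}
By (Z3), such a constituent comes from a cutting of the segments $\Gamma$ of $\nn$ into pieces $\Gamma^1,\dots,\Gamma^r$ for which each $\Delta_i$ is the disjoint union of the pieces $\Gamma^i$. This matches the entries of $\nn$ with those of $\mm$. We will show that each $\Delta_i$ is a whole segment of $\nn$, so that the graded piece is $\sigma_\mm$.

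Define the \emph{depth} of an entry $\rho$ of a segment $\Delta$ to be the integer $h\ge0$ with $\last(\Delta)=\nu^h\rho$. Let $\rho$ be an entry of $\Gamma^i$. The end of $\Gamma$ lies in a piece $\Gamma^j\subseteq\Delta_j$ with $j\ge i$. The ends of $\Delta_i$ and $\Delta_j$ are both $\geq\rho$, so they are comparable, and the ordering gives
$$\last(\Gamma)\le\last(\Delta_j)\le\last(\Delta_i).$$
Thus the depth of each entry in $\nn$ is at most its depth in $\mm$.

Now sum the depths of all entries, each weighted by its degree. For a multisegment of type $\mu$, the entries of depth $j-1$ have total degree $\mu_j$, so the sum is
$$\sum_{j\ge1}(j-1)\mu_j=\sum_{j\ge1}(n-\mu_1-\dots-\mu_j).$$
Since $\lambda(\nn)\preceq\lambda(\mm)$, the sum for $\nn$ is at least the sum for $\mm$. Hence every entry has the same depth in $\nn$ as in $\mm$. The number of entries $\rho$ of depth $h$ is the number of segments with end $\nu^h\rho$ and length greater than $h$. These numbers determine a multisegment, so $\nn=\mm$.

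Finally, let $\Gamma$ be the segment of $\nn$ for which $\Gamma^1$ contains $\last(\Delta_1)$. This entry has depth zero, so it is the end of $\Gamma$, and $\Gamma=\Gamma^1\subseteq\Delta_1$. But $\Delta_1$ is a shortest segment of $\mm=\nn$ with this end. Hence $\Gamma=\Delta_1$. Remove this segment from both multisegments, and repeat with $\Delta_2,\dots,\Delta_r$.
\end{proof}

\begin{prop} \label{prop:subquotient}
Let $V$ be an object of $\Rep(G_n)^{\preceq\lambda}$ of finite length. There is a subrepresentation $V'$ in $\Rep(G_n)^{\prec\lambda}$ such that $V/V'$ is a subquotient of a finite direct sum of representations $\tilde I(\mm)$, with each $\mm$ of type $\lambda$.
\end{prop}
\begin{proof}
Let $Z(\mm)$ be a constituent of $V$ of type $\lambda$, and give $\mm$ a good ordering. Let $Y$ be the direct summand of $r_QV$ with the cuspidal support of $\sigma_\mm$. Each constituent of $V$ occurs in some $I(\nn)$ with $\lambda(\nn)\preceq\lambda$. By Lemma~\ref{lemma:depth}, all constituents of $Y$ are therefore $\sigma_\mm$. By Proposition~\ref{prop:twist} we have $Y\cong\sigma_\mm\otimes N$, with $N$ a quotient of a free $R$-module of finite rank. So $i_QY$ is a quotient of a finite sum of copies of $\tilde I(\mm)$.

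By Frobenius reciprocity, the projection $r_QV\to Y$ corresponds to a map $V\to i_QY$. Let $V_\mm$ be its kernel. Then $r_QV_\mm$ projects to zero in $Y$, so $\sigma_\mm$ does not occur in $r_QV_\mm$. Hence $Z(\mm)$ does not occur in $V_\mm$. Take $V'$ to be the intersection of the $V_\mm$, over all constituents $Z(\mm)$ of $V$ of type $\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\begin{prop} \label{prop:iso}
The map $\phi:E_\lambda\to S_\lambda$ is an isomorphism.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:surjective} we need only prove injectivity. Suppose that $\hat a=0$. By Lemma~\ref{lemma:family}, $a$ kills $D(\tilde I(\mm))$ for every ordered $\mm$ of type $\lambda$. Since $D$ is exact and vanishes on $\Rep(G_n)^{\prec\lambda}$, Proposition~\ref{prop:subquotient} shows that $a$ kills $D(V)=\Hom(\CP_\lambda,V)$ for every finite length $V$ in $\Rep(G_n)^{\preceq\lambda}$.

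Let $e$ be a block, let $\pp$ be a maximal ideal of $e\ZZ_{G_n}$, and let $j\ge1$. The representation $V=e\CP_\lambda/\pp^je\CP_\lambda$ is finitely generated and admissible, so it has finite length. Applying the above to the projection $\CP_\lambda\to V$, we find that $a(e\CP_\lambda)\subseteq\pp^je\CP_\lambda$. For each compact open $K$, the module $(e\CP_\lambda)^K$ is finite over the Noetherian ring $e\ZZ_{G_n}$. By Krull's intersection theorem, the intersection of the submodules $\pp^j(e\CP_\lambda)^K$ over all $\pp$ and $j$ is zero. Hence $a=0$.
\end{proof}

The four assertions of the theorem now follow formally. By Lemma~\ref{lemma:morita} and Proposition~\ref{prop:iso}, $D$ induces an equivalence
$$\Rep(G_n)^\lambda\simeq\prod_{[\mm]}\Mod(S_{[\mm]}).$$
It takes $\CP_\lambda$ to the family of free modules $(S_{[\mm]})$. By the definition of $\phi$, it takes $Z(\nn)$ to the residue field at the point $\nn$. These residue fields are all the simple objects, and every nonzero module has a simple subquotient. So the factor $\Mod(S_{[\mm]})$ corresponds to $\Rep(G_n)^{[\mm]}$. This proves (1) and (2), and shows that $\phi$ identifies $E_{[\mm]}$ with $S_{[\mm]}=R^{W_{[\mm]}}$.

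For (3), let $f:S_{[\mm]}\to C$ be a homomorphism. Then $E_\lambda$ acts on the line $D(Z(\mm_f))$ through $f\circ\phi$, so the evaluation map of Lemma~\ref{lemma:morita} gives $\CP_\lambda\otimes_{E_\lambda,f}C\cong Z(\mm_f)$. If another isomorphism $\phi':E_{[\mm]}\to S_{[\mm]}$ has this property, applying $D$ shows that $f\circ\phi'=f\circ\phi$ for all $f$. As $S_{[\mm]}$ is reduced, $\phi'=\phi$.

For (4), Lemma~\ref{lemma:family} says that $D(\tilde I(\mm))$ is free of rank one over $R$, and that $E_\lambda$ acts on it through $S_{[\mm]}\subseteq R$. The evaluation map is $R$-linear, so a generator gives the stated isomorphism. Since $R$ is a free $S_{[\mm]}$-module of finite nonzero rank, $\tilde I(\mm)$ is a projective generator of $\Rep(G_n)^{[\mm]}$. The $S_{[\mm]}$-module $R$ does not depend on the ordering, so neither does the isomorphism class of $\tilde I(\mm)$. This completes the proof. \qed

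\begin{rem}
The proof also shows that $E_\lambda$ is a quotient of the Bernstein center of $M_\lambda$. Characteristic zero is used in Newton's identities, in section~\ref{sec:segment}, and in ordering the entries of segments. We make no claim about the integral statements in \cite{GH}, Conjecture 5.3.
\end{rem}

\begin{thebibliography}{BKM}

\bibitem[BD]{BD}
J. Bernstein, {\em Le ``centre'' de Bernstein} (written by P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem[BZ]{BZ}
J. Bernstein and A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups. I,} Ann. Sci. \'Ec. Norm. Sup. (4) {\bf 10} (1977), 441--472.

\bibitem[BKM]{BKM}
J. Brundan, A. Kleshchev, and P. McNamara, {\em Homological properties of finite type Khovanov--Lauda--Rouquier algebras,} Duke Math. J. {\bf 163} (2014), 1353--1404.

\bibitem[BH]{BH}
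C. Bushnell and G. Henniart, {\em Generalized Whittaker models and the Bernstein center,} Amer. J. Math. {\bf 125} (2003), 513--547.

\bibitem[CS]{CS}
K. Y. Chan and G. Savin, {\em Bernstein--Zelevinsky derivatives: a Hecke algebra approach,} IMRN (2019), no. 3, 731--760.

\bibitem[Da]{Da}
J.-F. Dat, {\em Th\'eorie de Lubin--Tate non-ab\'elienne et repr\'esentations elliptiques,} Invent. Math. {\bf 169} (2007), 75--152.

\bibitem[GH]{GH}
J. Girsch and D. Helm, {\em On families of degenerate representations of $\GL_n(F)$,} preprint, arXiv:2504.02098.

\bibitem[KLM]{KLM}
A. Kleshchev, J. Loubert, and V. Miemietz, {\em Affine cellularity of Khovanov--Lauda--Rouquier algebras in type A,} J. London Math. Soc. (2) {\bf 88} (2013), 338--358.

\bibitem[MW]{MW}
C. Moeglin and J.-L. Waldspurger, {\em Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques,} Math. Z. {\bf 196} (1987), 427--452.

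\bibitem[Re]{Re}
D. Renard, {\em Repr\'esentations des groupes r\'eductifs $p$-adiques,} Cours Sp\'ecialis\'es {\bf 17}, Soc. Math. France, 2010.

\bibitem[Ze]{Ze}
A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$,} Ann. Sci. \'Ec. Norm. Sup. (4) {\bf 13} (1980), 165--210.

\end{thebibliography}

\end{document}
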